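\documentclass[twocolumn,aps,pra,amsmath,amssymb,floatfix]{revtex4-1}

\def\NaRb{$^{23}$Na$^{87}$Rb }
\newcommand{\Ob}{\bar\Omega}

\begin{document}

\title{Resolution Limit of Raman Internal State Control of Ultracold $^{23}$Na$^{87}$Rb Molecules}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine theoretically how fast a Raman transfer through one decaying intermediate level can select a single hyperfine level. For two final levels with splitting $\delta$ and coupling ratio $g$, complete transfer can be approached if and only if the pulses last at least $(g+1/g)\arctan(g)/\delta$. For equal couplings this is a quarter of the Fourier time. For any number of levels, we fix the limit to within a logarithmic factor and construct pulses of bounded Rabi frequency that leave every unwanted level exactly empty. With the duration and Rabi frequency that gave a 30~kHz two-photon linewidth in $^{23}$Na$^{87}$Rb, these pulses separate two levels 3~kHz apart with an efficiency above 94\% in the absence of technical noise.
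\end{abstract}

\maketitle

Ultracold polar molecules (UPMs) offer access to state-resolved chemistry, dipolar many-body physics and quantum information processing~\cite{carr,cornish}. Most samples are obtained from weakly bound Feshbach molecules by a stimulated Raman adiabatic passage (STIRAP)~\cite{ni,rmp}, whose efficiency has now reached 98.7\%~\cite{maddox}. Microwave pulses then give access to other rotational and hyperfine levels~\cite{ospelkaus}, and the nuclear spins can store coherence for about a second~\cite{park}.

These applications need the Raman transfer to end in one chosen hyperfine level. For $^{23}$Na$^{87}$Rb, Guo \emph{et al.}~\cite{guo2018} achieved this in several rovibrational states by making the two-photon linewidth smaller than the level spacing. Their pulses of 200~$\mu$s and $2\pi\times0.8$~MHz gave a linewidth near 30~kHz and an efficiency near 90\%, but some levels with rotational quantum number $J=2$ were too close to be prepared easily with full purity. Nearly degenerate final levels are a known difficulty of STIRAP~\cite{martin,rmp}. The remedies include additional intermediate levels~\cite{kobrak,gong}, auxiliary fields~\cite{masuda}, and numerical optimization of Gaussian pulses against leakage~\cite{dong}. Optimal pulses in the presence of decay have been derived for a single final level~\cite{yuan,stefanatos}. To our knowledge, the resolution attainable with the two Raman lasers alone has not been determined.

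In this paper, we find this limit exactly for two final levels, asymptotically for a long ladder of levels, and to within a logarithmic factor for an arbitrary hyperfine structure (HFS). In addition, we give explicit pulses that reach exact purity at finite laser power, with spontaneous emission included. A linewidth below the level spacing is therefore not necessary. All results are analytic, and no experiment or simulation is reported.

We start from the level scheme of Ref.~\cite{guo2018}. The pump light $L_1$ couples the Feshbach state, with amplitude $a$, to an intermediate level with amplitude $c$ and decay rate $\Gamma>0$. In \NaRb this is a single resolved hyperfine level with $1/\Gamma=238(30)$~ns~\cite{guo2016,guo2017}. The dump light $L_2$ couples it to hyperfine levels $j=0,\dots,n$ of the $X\,^1\Sigma^+$ state, with amplitudes $x_j$. In the rotating wave approximation,
\begin{align}
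i\dot a&=\tfrac12\Omega_1^*c,\nonumber\\
i\dot c&=-\tfrac i2\Gamma c+\tfrac12\Omega_1a+\tfrac12\Omega_2\sum_{j=0}^n g_jx_j,\label{model}\\
i\dot x_j&=\delta_jx_j+\tfrac12g_j\Omega_2^*c,\nonumber
\end{align}
with all the population in the Feshbach state at $t=0$. The target is $j=0$, with $\delta_0=0$ and $g_0=1$. The other $n\ge1$ levels are spectators, with distinct angular frequencies $0<|\delta_1|\le\dots\le|\delta_n|$ and relative couplings $g_j>0$. The Rabi frequencies $\Omega_1(t)$ and $\Omega_2(t)$ are arbitrary bounded complex functions on $0\le t\le T$, so that detunings, chirps and multiple tones are all included. The polarizations and the magnetic field are fixed. Light shifts from other excited levels and spontaneous decay back into the modeled levels are neglected. We call a transfer \emph{pure} if $x_j(T)=0$ for all $j\ge1$, and we call $\eta=|x_0(T)|^2$ its efficiency.

Two consequences of Eq.~(\ref{model}) underlie all our bounds. With $|x|^2=\sum_j|x_j|^2$, the populations obey
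\begin{equation}
|a|^2+|c|^2+|x|^2+\Gamma\int_0^t|c|^2dt'=1.\label{norm}
\end{equation}
Furthermore, the lasers act on the final levels only through the single function $u=-i\Omega_2^*c/2$,
\begin{equation}
\dot x_j=-i\delta_jx_j+g_ju.\label{lin}
\end{equation}
We define a \emph{path} as a solution $\xi$ of Eq.~(\ref{lin}), with a bounded input $v$ in place of $u$, that goes from $\xi(0)=0$ to $\xi(T)=(1,0,\dots,0)$. The end condition is equivalent to
\begin{equation}
\int_0^Tv\,dt=1,\qquad\int_0^Tv\,e^{i\delta_jt}dt=0\quad(j\ge1).\label{mom}
\end{equation}
Every pure transfer with $\eta>0$ gives a path, $\xi=x/x_0(T)$.

Conversely, a path can be turned into laser pulses. We do this by solving the equations of motion backwards, a method developed for shaping single photons~\cite{vasilev,tissot}. Choose a Lipschitz function $r$ with $r(0)=0$ and a dump pulse such that $v=-\Omega_2^*r/2$. Define $\sigma=\sum_jg_j\xi_j$ and
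\begin{align}
f&=2\dot r+\Gamma r-\Omega_2\sigma,\nonumber\\
W&=|\xi|^2+|r|^2+\Gamma\int_0^t|r|^2dt'.\label{fW}
\end{align}
For any $\eta>0$ such that $\eta W<1$ on $[0,T]$, set $x=\sqrt\eta\,\xi$, $c=-i\sqrt\eta\,r$, and
\begin{align}
a&=\sqrt{1-\eta W}\,e^{i\phi},\qquad\Omega_1=\sqrt\eta\,f/a,\nonumber\\
\phi&=-\int_0^t\frac{\eta\,{\rm Im}(f^*r)}{2(1-\eta W)}\,dt'.\label{pump}
\end{align}
The last two lines of Eq.~(\ref{model}) then hold by construction. The first line reads $a^*\dot a=-\eta f^*r/2$. Its imaginary part is the definition of $\phi$, and its real part is the identity $\dot W={\rm Re}(f^*r)$. These pulses thus perform a pure transfer with efficiency $\eta$, without any adiabatic approximation. The pump obeys $|\Omega_1|\le\Ob$ exactly when
\begin{equation}
\eta\left(W+|f|^2/\Ob^2\right)\le1.\label{pumpbound}
\end{equation}

This construction gives the global optimum when $|\Omega_2|\le\Ob$ and the pump is unrestricted. The supremum $\eta_{\max}$ of the efficiency over all pure transfers is
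\begin{equation}
\frac1{\eta_{\max}}=\inf_v\,\sup_t\left\{|\xi|^2+\frac4{\Ob^2}\Big(|v|^2+\Gamma\!\int_0^t\!|v|^2dt'\Big)\right\},\label{opt}
\end{equation}
where $v$ is subject to Eq.~(\ref{mom}) and suprema ignore sets of measure zero. This convex problem is the multilevel counterpart of the efficiency bound for photon emission in Ref.~\cite{tissot}.

To derive Eq.~(\ref{opt}), we insert $|c|\ge2|u|/\Ob$ into Eq.~(\ref{norm}), which shows that no pulses can do better. If $v$ is smooth and $v(0)=0$, the choice $\Omega_2=\Ob$ and $r=-2v/\Ob$ makes $W$ equal to the expression in braces, so every $\eta<1/\sup W$ is reached. A general $v$ is first extended by zero and convolved with a smooth probability density on $[0,\epsilon]$. By convexity, this does not increase the supremum. It violates Eq.~(\ref{mom}) on $[0,T]$ only by $O(\epsilon)$. Since the exponentials $e^{i\delta_jt}$ are linearly independent, the violation is removed by a smooth correction of size $O(\epsilon)$ supported inside $(0,T)$. Letting $\epsilon\to0$ completes the derivation.

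A simple bound follows from Eq.~(\ref{opt}) at $t=T$. The least value of $\int_0^T|v|^2dt$ allowed by Eq.~(\ref{mom}) is $(G^{-1})_{00}$, where $G_{jk}=\int_0^Te^{i(\delta_j-\delta_k)t}dt$. Hence, for any pump,
\begin{equation}
\frac1\eta\ge1+\frac{4\Gamma}{\Ob^2}(G^{-1})_{00}.\label{gram}
\end{equation}
For $n=1$, $(G^{-1})_{00}=1/[T(1-S^2)]$ with $S=\sin(\delta_1T/2)/(\delta_1T/2)$.

We now remove the limit on the laser power. Let $\eta_\infty(T)$ be the supremum of $\eta$ over all pure transfers. Taking $\Ob\to\infty$ in Eq.~(\ref{opt}) shows that it equals the supremum of $|x_0(T)|^2$ over the solutions of Eq.~(\ref{lin}) that start at zero, keep $|x|\le1$, and end with empty spectators. We define the \emph{resolution time} $T_*$ as the infimum of the durations for which the target population can be brought arbitrarily close to one. Exact purity is not required in this definition.

For one spectator, the problem has a closed solution. We write $g_1=g=\tan\alpha$ and take $\delta_1=\delta>0$, since the other sign follows by complex conjugation. With $b=\delta\sin\alpha\cos\alpha$, the result is
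\begin{align}
T_*&=\frac\alpha b=\Big(g+\frac1g\Big)\frac{\arctan g}{\delta},\label{Tstar}\\
\eta_\infty(T)&=\frac{\sin^2bT}{\sin^2\alpha}\qquad(T\le T_*).\label{etainf}
\end{align}
For $g=1$, $T_*=\pi/2\delta$ is a quarter of the Fourier time $2\pi/\delta$. It tends to $1/\delta$ for a weakly coupled spectator and grows as $\pi g/2\delta$ for a strongly coupled one.

To obtain these formulas, we use the combinations $s=x_0\cos\alpha+x_1\sin\alpha$ and $y=x_0\sin\alpha-x_1\cos\alpha$. Equation~(\ref{lin}) becomes
\begin{align}
\dot s&=-i\delta x_1\sin\alpha+u/\cos\alpha,\nonumber\\
\dot y&=-i\delta y\cos^2\alpha+ibs.\label{sy}
\end{align}
The lasers do not enter the second line, and $|s|^2+|y|^2\le1$ by Eq.~(\ref{norm}). Thus $d|y|/dt\le b\sqrt{1-|y|^2}$, so that $|y(T)|\le\sin bT$ for $bT\le\alpha$. The same rate limits a closed two-level system with one unbounded control~\cite{hegerfeldt}. A pure transfer ends with $|y|=\sqrt\eta\sin\alpha$, which gives Eq.~(\ref{etainf}) as an upper bound. For any transfer, pure or not,
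\begin{equation}
|x_0(T)|\le|s|\cos\alpha+|y|\sin\alpha\le\cos(\alpha-bT),
\end{equation}
which gives $T_*\ge\alpha/b$.

To reach these bounds, we fix $T'<T\le\alpha/b$. Let $x=0$ for $t<0$, let
\begin{equation}
(s,y)=(\cos bt,\ i\sin bt)\,e^{-i\delta t\cos^2\alpha}
\end{equation}
for $0<t<T'$, and let $x=(y(T')/\sin\alpha,\,0)$ for $t>T'$. Then $y$ is continuous, the second line of Eq.~(\ref{sy}) holds throughout, and $|x|\le1$. These properties survive convolution with a smooth probability density on $[0,T-T']$. The first line of Eq.~(\ref{sy}) then defines a bounded input $u$. The smoothed solution starts at zero and ends with $x_1(T)=0$ and $|x_0(T)|=\sin(bT')/\sin\alpha$. Letting $T'\to T$ proves Eqs.~(\ref{Tstar}) and (\ref{etainf}). Physically, the population is moved quickly into the bright combination $s$ and precesses toward $y$, after which a short Raman pulse removes it from the spectator.

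For an arbitrary HFS, the resolution time is controlled by
\begin{equation}
\tau=\Big(\sum_{j\ge1}\frac{g_j^2}{\delta_j^2}\Big)^{1/2},\qquad D=\sum_{j\ge1}\frac\pi{|\delta_j|},
\end{equation}
through the inequalities
\begin{equation}
\max\Big\{\tau,\ \max_{1\le m\le n}\frac m{3.6\,|\delta_m|}\Big\}\le T_*\le\pi\tau+D.\label{general}
\end{equation}
Since $\sum_{m\le n}1/m\le1+\ln n$, the two sides differ at most by the factor $\pi(4.6+3.6\ln n)$, whatever the spacings and couplings. The upper bound follows from the pulses constructed below.

For the first lower bound, consider $q=x_0-\tau^{-2}\sum_{j\ge1}g_jx_j/\delta_j^2$. The input $u$ cancels in its derivative, leaving $\dot q=i\tau^{-2}\sum_{j\ge1}g_jx_j/\delta_j$. The Cauchy-Schwarz inequality gives $|\dot q|\le1/\tau$. As $|q|$ must grow from zero to nearly one, $T_*\ge\tau$.

For the second, consider the entire function $\Phi(z)=\int_0^Tu\,e^{iz(t-T/2)}dt$. It satisfies $\Phi(0)=x_0(T)$ and $|\Phi(\delta_j)|=|x_j(T)|/g_j$. Because $u=\dot x_0$ and $|x_0|\le1$, integration by parts gives
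\begin{equation}
|\Phi(z)|\le(1+|z|T)\,e^{|{\rm Im}\,z|T/2}.
\end{equation}
Take a sequence of pulses with $|x_0(T)|\to1$. By Montel's theorem, a subsequence of the functions $\Phi$ converges to an entire function that obeys the same bound, has modulus one at the origin, and vanishes at every spectator frequency. Jensen's formula on the circle $|z|=R$ then yields
\begin{equation}
\sum_{0<|\delta_j|\le R}\ln\frac R{|\delta_j|}\le\ln(1+RT)+\frac{RT}\pi.\label{jensen}
\end{equation}
For $R=e|\delta_m|$, the left side is at least $m$ and the right side is at most $e(1+1/\pi)|\delta_m|T<3.6\,|\delta_m|T$.

The Fourier time itself appears as the limit of a long ladder. For spectators at $\pm\delta,\dots,\pm k\delta$ with all $g_j\le1$,
\begin{equation}
1-\frac{2+\ln[k(1+2\pi k)]}{2k}\le\frac{\delta\,T_*}{2\pi}\le1.\label{ladder}
\end{equation}
Indeed, for $T=2\pi/\delta$ the input $v=1/T$ satisfies Eq.~(\ref{mom}), and Bessel's inequality gives $|\xi|^2\le t/T\le1$. This proves the upper bound. The lower bound follows from Eq.~(\ref{jensen}) with $R=k\delta$, using $2\ln(k^k/k!)\ge2k-2-\ln k$ and $RT_*\le2\pi k$. The same path shows that Eq.~(\ref{gram}) is nearly attained. At $T=2\pi/\delta$, Eq.~(\ref{opt}) places $1/\eta_{\max}$ within $4/(\Ob T)^2$ of $1+4\Gamma/(\Ob^2T)$, a lower bound that holds even without spectators.

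In an experiment both lasers are limited. We therefore construct pure transfers with $|\Omega_1|,|\Omega_2|\le\Ob$ for any HFS. Let $t_0=2/\Ob$ and $T=t_0+L+D$, with $L>0$ a free duration, and put $\kappa=\pi/2L$ and $\beta_j=\min(1/\sqrt3,\,2\kappa/|\delta_j|)$. The efficiency of these pulses is exactly
\begin{equation}
\eta=\left[1+\frac{4K^2}{\Ob^2}(\mu+\gamma)^2\right]^{-1},\label{eff}
\end{equation}
where $\gamma=\Gamma/\Ob$, $\mu=\sqrt{1+\Gamma T+\gamma^2}$, and
\begin{equation}
K^2=\kappa^2\,\frac{1+\big(\sum_{j\ge1}g_j^2\beta_j\big)^2}{1-\sum_{j\ge1}g_j^2\beta_j^2}.\label{K}
\end{equation}
Two conditions are needed. The denominator in Eq.~(\ref{K}) must be positive, which holds if $L>\pi\tau$ or if $\sum_{j\ge1}g_j^2<3$. The quantity $r_0^2=4K^2(1+\gamma/\mu)/\Ob^2$ must obey $r_0^2(1+\gamma)^2\le1/2$. For any fixed $T>\pi\tau+D$, both conditions hold at large $\Ob$ and $\eta\to1$ as $\Ob\to\infty$. This gives the upper bound in Eq.~(\ref{general}).

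The path is obtained by input shaping, a technique for suppressing residual vibrations of mechanical systems~\cite{singer}. Let $w(t)=\kappa\cos\kappa t$ on $[0,L]$ and $w=0$ elsewhere. For each subset $A$ of the spectators, put $t_A=t_0+\sum_{j\in A}\pi/|\delta_j|$, and take
\begin{equation}
v(t)=2^{-n}\sum_Aw(t-t_A).\label{shape}
\end{equation}
This function is nonnegative, is supported in $[t_0,T]$, and has unit area. Its Fourier transform at $\delta_j$ contains the factor $1+e^{\pm i\pi}=0$, so Eq.~(\ref{mom}) holds.

We next show that this path satisfies
\begin{equation}
v\le K,\qquad v|\sigma|\le K\sqrt{1-|\xi|^2}.\label{Kcond}
\end{equation}
Let $\Theta(t)=\int_{-\infty}^tw\,dt'$ and $h=\sqrt{1-\xi_0^2}$, and note that $\xi_0$ is the average of $\Theta(t-t_A)$ over $A$. Since $w\le\kappa\sqrt{1-\Theta^2}$, concavity of the function $\sqrt{1-\Theta^2}$ gives $v\le\kappa h\le K$. By Eq.~(\ref{mom}), a spectator amplitude can be written in two ways,
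\begin{equation}
\frac{|\xi_j|}{g_j}=\Big|\int_0^tv\,e^{i\delta_jt'}dt'\Big|=\Big|\int_t^Tv\,e^{i\delta_jt'}dt'\Big|.
\end{equation}
Hence $|\xi_j|\le g_j\min(\xi_0,1-\xi_0)\le g_jh/\sqrt3$. Also, $w$ decreases to zero on $[0,L]$, so integration by parts gives $|\int_t^\infty w\,e^{i\delta_jt'}dt'|\le(2\kappa/|\delta_j|)\sqrt{1-\Theta(t)^2}$ for all $t$. Averaging over $A$ and using concavity again gives $|\xi_j|\le2\kappa g_jh/|\delta_j|$. Altogether $|\xi_j|\le g_j\beta_jh$, and therefore
\begin{align}
1-|\xi|^2&\ge h^2\Big(1-\sum_{j\ge1}g_j^2\beta_j^2\Big),\nonumber\\
|\sigma|^2&\le\Big(\xi_0+h\sum_{j\ge1}g_j^2\beta_j\Big)^2\le1+\Big(\sum_{j\ge1}g_j^2\beta_j\Big)^2.
\end{align}
Together with $v\le\kappa h$, these give Eq.~(\ref{Kcond}).

To complete the pulses, we let $r$ rise linearly from zero to $r_0$ during $[0,t_0]$ and then stay constant. The dump is $\Omega_2=-2v/r_0$, so $|\Omega_2|\le2K/r_0\le\Ob$. The pump is given by Eq.~(\ref{pump}). For $t>t_0$ we have $f=\Gamma r_0+2v\sigma/r_0$. We apply $(X+Y)^2\le X^2/\theta+Y^2/(1-\theta)$ with $\theta=\gamma/(\mu+\gamma)$, together with Eq.~(\ref{Kcond}), and find
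\begin{equation}
|f|^2/\Ob^2\le\gamma^2r_0^2/\theta+1-|\xi|^2.\label{fb}
\end{equation}
During the ramp, $\xi=0$ and $|f|^2/\Ob^2\le r_0^2(1+\gamma)^2\le1/2$, so Eq.~(\ref{fb}) holds there too. It follows that at all times
\begin{align}
W+|f|^2/\Ob^2&\le1+r_0^2(1+\Gamma T+\gamma^2/\theta)\nonumber\\
&=1+4K^2(\mu+\gamma)^2/\Ob^2.
\end{align}
With $\eta$ from Eq.~(\ref{eff}), this is Eq.~(\ref{pumpbound}). The remaining requirement $\eta W<1$ follows from $W\le1+r_0^2(1+\Gamma T)$.

For one spectator with $g\le1$ and $L\le\pi/\delta$, the two terms of Eq.~(\ref{shape}) do not overlap and Eq.~(\ref{K}) can be replaced by $K^2=\kappa^2/2$. Here $|\xi_1|\le\min(\xi_0,1-\xi_0)$, so $|\sigma|\le1$. Until the second term begins, $1-|\xi|^2\ge1/2$ and $v\le\kappa/2$. During the second term, $\xi_0=(1+\sin\chi)/2$ and $v=(\kappa/2)\cos\chi$ with $0\le\chi\le\pi/2$, while $1-|\xi|^2\ge2\xi_0(1-\xi_0)=\frac12\cos^2\chi$. Equation~(\ref{Kcond}) holds in both cases. If the gap between the terms exceeds $2t_0$, $r$ can also be ramped to zero and back within it, each ramp lasting $t_0$. Equation~(\ref{fb}) remains valid because $1-|\xi|^2\ge1/2$ in the gap, and $T$ is then replaced by $2L+3t_0$ in $\mu$.

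\begin{table}[t]
\caption{Pure transfer to one of two equally coupled levels, for $T=200~\mu$s, $\Ob=2\pi\times0.8$~MHz and $1/\Gamma=238$~ns. $T_*$ is from Eq.~(\ref{Tstar}). The efficiency $\eta$ is from Eq.~(\ref{eff}), rounded down. The first two rows use Eq.~(\ref{K}), the last three use $K^2=\kappa^2/2$, and the last two also ramp $r$ to zero in the gap. The last column is the upper bound of Eq.~(\ref{gram}).}
\label{table1}
\begin{ruledtabular}
\begin{tabular}{ccccc}
$\delta/2\pi$ (kHz) & $T_*$ ($\mu$s) & $L$ ($\mu$s) & $\eta$ (\%) & Bound (\%)\\
\hline
30 & 8.3 & 182.9 & 98.9 & 99.67\\
10 & 25.0 & 149.6 & 98.0 & 99.67\\
5 & 50.0 & 99.6 & 98.2 & 99.67\\
4 & 62.5 & 74.6 & 97.6 & 99.65\\
3 & 83.3 & 32.9 & 94.6 & 99.56
\end{tabular}
\end{ruledtabular}
\end{table}

Table~\ref{table1} evaluates these formulas for the pulse length and Rabi frequency of Ref.~\cite{guo2018}. A pair of levels 3~kHz apart is separated exactly with $\eta>94\%$. This spacing is ten times smaller than the reported linewidth and is also below $1/T=5$~kHz. The pulses achieve this by placing exact zeros at the known spectator frequencies. By Eq.~(\ref{Tstar}), no pulses of this length can approach complete transfer for equally coupled levels less than 1.25~kHz apart. The table refers to an isolated pair, and a full $J=2$ manifold is covered by Eqs.~(\ref{eff}) and (\ref{K}), where a further level 100~kHz away adds 5~$\mu$s to $D$.

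For wider spacings the gain is in speed. With $\pi$-polarized light, the transfer to $J=0$ reaches the two levels with total projection $M_F=2$. The constants of Ref.~\cite{guo2018} give a difference $Z=88.9$~kHz between the nuclear Larmor frequencies at 335.2~G and a scalar spin-spin coupling $c_4=6.56$~kHz. The splitting is then $(Z^2+9c_4^2)^{1/2}=91$~kHz. For the more strongly coupled level, $T_*\le2.8~\mu$s, and Eq.~(\ref{eff}) gives a pure transfer with $\eta\ge90\%$ in 30~$\mu$s at the same $\Ob$.

As with any interference method, technical errors matter. They can be bounded because Eq.~(\ref{model}) never increases the norm, so the error in the state is at most the initial mismatch plus the time integral of the residual in the equations. An unknown two-photon detuning $\varepsilon(t)$ is, up to a global phase, a perturbation of norm $|\varepsilon|/2$. The total spectator population is therefore at most $(\int_0^T|\varepsilon|dt/2)^2$, which is below 0.4\% for a 100~Hz offset over 200~$\mu$s.

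Calibration errors can be treated similarly. Suppose $\Omega_1$ and each coupling $g_j\Omega_2$ are multiplied by constant real factors within $\epsilon<1$ of unity. Dividing the ideal $a$ and $x_j$ by the corresponding factors gives a trial solution that satisfies the equation for $c$ exactly and ends with empty spectators. Its initial mismatch is at most $\epsilon/(1-\epsilon)$, and its residual is at most $2\epsilon(|\dot a|+\bar g|u|)/(1-\epsilon)$, where $\bar g^2=\sum_{j\ge0}g_j^2$. The spectator population is thus at most
\begin{equation}
\frac{\epsilon^2}{(1-\epsilon)^2}\Big[1+2\int_0^T\big(|\dot a|+\bar g|u|\big)dt\Big]^2.
\end{equation}
For the pulses of Table~\ref{table1}, $\int|u|dt\le1$ and $\int|\dot a|dt\le\frac12\Ob\int r\,dt<2.4$, so errors of 1\% leave less than 0.8\% in the spectator.

The efficiencies in Table~\ref{table1} are model values, whereas the measured 90\% includes technical noise. In particular, the two lasers must stay mutually coherent for the whole sequence, which at 200~$\mu$s calls for lower phase noise than the 1~kHz linewidths of Ref.~\cite{guo2018} provide. The nearly vanishing magnetic moment of the Feshbach state~\cite{guo2016} helps to keep the two-photon detuning stable.

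In summary, we have found the shortest time in which two Raman lasers can select one of two hyperfine levels, together with the best efficiency of a pure transfer at every shorter time. For an arbitrary HFS, we have bounded this time from both sides and given pulses that empty all unwanted levels exactly at finite power. The exact value of $T_*$ for a general spectrum, and the exact optimum when both lasers are limited, remain open. Since only a single intermediate level is assumed, the results apply to other UPMs and should help to prepare closely spaced excited levels for studies of state-dependent collisions.

\end{document}
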